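\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{problem}[2]{\par\medskip\noindent{\bf Problem #1} ({\sc #2}). \em}{\par\medskip}
\newcommand{\capa}{{\tt cap}}

\title{An almost linear time algorithm for maximum genus embeddings \\ and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of embedding a graph in an orientable surface of maximum genus. Polynomial algorithms have been known since the 1980s. The fastest of them go through matroid parity, and have quadratic complexity even on cubic graphs. We give a Las Vegas algorithm with expected complexity $m^{1+o(1)}$, where $m$ is the number of edges. The same bound follows for two other problems:

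(1) Testing whether a graph is {\em upper embeddable}, i.e.,\ has an embedding with at most two faces.

(2) Finding a minimum {\sc Feedback vertex set} in a graph of maximum degree three.

The algorithm grows blossoms in an orientation of the graph. A dynamic flow decides where the search may continue, and which part of it has to be discarded after an augmentation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a connected undirected graph with $n$ vertices and $m$ edges; loops and parallel edges are permitted. We write $\beta=m-n+1$ for its cycle rank. A cellular embedding of $G$ in an orientable surface is described by a {\em rotation system}, i.e.,\ a cyclic order of the edges around each vertex. An embedding with $\phi$ faces has genus $(\beta+1-\phi)/2$.

\subsection{Maximum genus problem}

\begin{problem}{A}{Maximum genus}
Given $G$, find a rotation system whose genus is as large as possible.
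\end{problem}

The optimal value $\gamma_M(G)$ was introduced by Nordhaus, Stewart and White~\cite{NSW}. The graph is called {\em upper embeddable} if $\gamma_M(G)=\lfloor\beta/2\rfloor$. By a {\em pair} we mean two edges together with a common end, called the {\em center}. The following classical result removes topology from the problem.

\begin{theorem}[\cite{KOK,Xuong}]\label{th:xuong}
$\gamma_M(G)$ equals the largest number of edge-disjoint pairs whose removal leaves $G$ connected.
\end{theorem}

A min-max formula was proved by Nebesk\'y~\cite{Nebesky}, and generalized in~\cite{FJS,MPS}. Polynomial algorithms were found by Glukhov~\cite{Glukhov} and by Furst, Gross and McGeoch~\cite{FGM}. The latter reduces Problem~A to cographic matroid parity and then calls the algorithm of Gabow and Stallmann~\cite{GS}, which spends almost linear time on each of up to $\beta/2$ augmentations.

Table~\ref{table:lit} summarizes the known bounds. To our knowledge, nothing better than $\widetilde O(n^2)$ was known even for cubic graphs. Recent progress on matroid parity does not change this. The algorithm of Hamada and Iwata~\cite{HI} is at least cubic, and Terao's algorithm for graphic matroid parity~\cite{Terao} is still quadratic on sparse instances. A reduction of Problem~A to one matching computation was claimed in~\cite{RZL}, but the value it computes depends on the choice of a spanning tree~\cite{KS}. Our main result is the following.

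\begin{theorem}\label{th:A}
There is a Las Vegas algorithm for Problem~A with expected complexity $m^{1+o(1)}$. In particular, upper embeddability can be tested within this time.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|l|}
\hline
paper & & complexity \\ \hline
Furst-Gross-McGeoch~\cite{FGM} & & $O(mnd\log^6 m)$ \\
the same, after Lemma~\ref{lem:degree} & & $O(m^2\log^6 m)$ \\
Arkhipov-Kolmogorov~\cite{AK} & $\dag$ & $m^{1+o(1)}$ \\
{\bf this work} & & $m^{1+o(1)}$ (expected) \\ \hline
\end{tabular}
\caption{Algorithms for Problem~A; $d$ is the maximum degree. The row marked ``$\dag$'' covers only graphs with two edge-disjoint spanning trees, such as 4-edge-connected graphs. For these graphs the two trees give an optimal set of pairs directly.}
\label{table:lit}
\end{table}

\paragraph{Related techniques}
Maximum matching in general graphs was recently solved in almost linear time by OpenAI~\cite{OAI}; see also~\cite{LLZ} for dense graphs. We do not call that algorithm, but we adopt its strategy. In particular, the following ideas come from~\cite{OAI}: keep a Hall surplus proportional to the size of the blossoms; contract minimal tight sets; move the surplus by minimum-ratio cycles that improve a logarithmic potential; and pay for discarded blossoms with a debt created by augmentations.

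Blossoms are due to Edmonds~\cite{Edmonds}, and a blossom-type algorithm for a class of parity problems containing Problem~A appears in~\cite{MPS}. As in the forest packing algorithm of Arkhipov and Kolmogorov~\cite{AK}, we let flows handle only indegree constraints, and enforce connectivity separately. Paths are found by random walks in a fractional solution, a technique of Goel, Kapralov and Khanna~\cite{GKK}. This is our only use of randomness.

\subsection{Feedback vertex set problem}

\begin{problem}{B}{Subcubic feedback vertex set}
Given a graph of maximum degree at most three, find a smallest set of vertices that meets every cycle.
\end{problem}

Speckenmeyer~\cite{Speck} related this problem to nonseparating independent sets. Ueno, Kajitani and Gotoh~\cite{UKG} solved it in polynomial time by matroid parity, and with~\cite{GS} this approach takes $\widetilde O(n^2)$ time.

\begin{theorem}\label{th:B}
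There is a Las Vegas algorithm for Problem~B with expected complexity $n^{1+o(1)}$.
\end{theorem}

\section{High-level overview}

For $X\subseteq V$, we denote by $E(X)$ the set of edges of $G$ with both ends in $X$. For a function $w$ we write $w(X)=\sum_{x\in X}w(x)$. Both problems above will be reduced to an orientation problem of the kind studied in~\cite{FJS}.

\begin{problem}{C}{Odd orientation}
Add to $G$ a new vertex $r$ and $k$ {\em root edges} directed from $r$ to $V$. Orient the edges of $G$ so that every vertex of $V$ has odd indegree and is reachable from $r$. Minimize $k$.
\end{problem}

Let $k^*$ be the optimal value. In Section~\ref{sec:AB} we show that $\gamma_M(G)=(\beta+1-k^*)/2$, and that it suffices to prove the following.

\begin{theorem}\label{th:C}
For connected loopless graphs of maximum degree at most $5$, Problem~C can be solved by a Las Vegas algorithm in expected time $n^{1+o(1)}$.
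\end{theorem}

Sections~\ref{sec:blossoms}--\ref{sec:main} deal only with such graphs. A solution consists of an arborescence and a set of spare pairs. We take spare pairs one at a time, and use each of them to create a blossom, to merge blossoms, or to remove two root edges. The last case is an {\em augmentation}. If the search were restarted after each augmentation, the total time would be quadratic.

To avoid restarts, we work in phases with a parameter $L$. Think of a root edge as a unit of supply that pays for about $L$ explored vertices, and of a directed edge as able to carry one unit. The {\em price} of an explored vertex estimates how many vertices compete for each unit that can reach it. We continue the search only where the price is $O(L)$. An augmentation removes $O(1)$ units, so on average it forces us to discard $O(L)$ explored vertices. When the search stops, the expensive region is entered by $O(n/L)$ edges, and the rest certifies that $k\le k^*+O(n/L)$. Hence, after doubling $L$, the next phase makes $O(n/L)$ augmentations and takes $n^{1+o(1)}$ time. The prices are maintained by the data structure of Section~\ref{sec:prices}, which we use in place of the multilevel repairs of~\cite{OAI}.

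Two obstacles arise that are absent in the matching problem. First, a single step can absorb a path much longer than $L$ into a blossom. We store such paths implicitly, and charge a blossom only for its explored vertices.

Second, the supply ignores connectivity. A blossom may be well supplied and still be useless, because it lies in a set entered by a single edge. We show that discarding an exact maximizer of a supermodular function creates no such sets, except at $O(1)$ places per augmentation. At each of these places we temporarily withdraw one unit of supply, which makes the offending blossoms expensive.

\section{Blossoms and augmentations}\label{sec:blossoms}

\subsection{Lower bound}

For nonempty $X\subseteq V$, let $\mu(X)=2$ if $|E(X)|-|X|$ is even, and $\mu(X)=1$ otherwise. For a family $\mathcal X$ of disjoint nonempty subsets of $V$, let $e(\mathcal X)$ be the number of edges of $G$ that have exactly one end in some member of $\mathcal X$. The next lemma is the easy direction of Nebesk\'y's formula.

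\begin{lemma}\label{lem:lower}
$k^*\ge\sum_{X\in\mathcal X}\mu(X)-e(\mathcal X)$.
\end{lemma}
\begin{proof}
Take an optimal solution. The number of edges entering $X$ is positive. It has the parity of $|X|-|E(X)|$, because all indegrees are odd. So it is at least $\mu(X)$. Each edge enters at most one member of $\mathcal X$, and at most $k^*+e(\mathcal X)$ edges enter any member.
\end{proof}

\subsection{States}

A graph $(B,I)$ is {\em critical} if, for every $u\in B$, the set $I$ can be partitioned into a spanning tree, some pairs, and one edge incident to $u$. For example, a cycle is critical.

\begin{definition}
A {\em state} consists of a set of root edges and the following data.
\begin{enumerate}
\item Disjoint sets $B\subseteq V$, called {\em blossoms}. Each has a set of {\em inner edges} $I\subseteq E(B)$ such that $(B,I)$ is critical. The other vertices of $V$ are {\em plain}. Blossoms and plain vertices are called {\em nodes}.
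\item Edge-disjoint {\em spare pairs}, formed from edges that are not inner. Each has its center in $V$ and contains at most one root edge.
\item An orientation of all remaining edges, which are called {\em arcs}. Root edges point away from $r$. A plain vertex is the head of one arc, and a blossom contains the heads of two arcs. When blossoms are contracted, every node is reachable from $r$.
\end{enumerate}
\end{definition}

A state without blossoms gives a solution of Problem~C: direct the spare pairs towards their centers. For the initial state we take a spanning tree of $G$, direct it away from one root edge, and pair each remaining edge with a new root edge. We never add root edges later, so all vertices of $V$ have degree at most $\Delta=11$.

We identify a set of nodes with the set of its vertices. Let $\capa$ be $1$ on plain vertices and $2$ on blossoms. The number of arcs entering a set of nodes $X$ is
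\begin{equation}\label{eq:rho}
\rho(X)=\capa(X)-|\{\text{arcs with both ends in }X\}|.
\end{equation}
The reachability condition says that $\rho(X)\ge1$ for all nonempty $X$. We call $X$ {\em tight} if $\rho(X)=1$. A state is {\em clean} if no tight set contains a blossom.

The arcs between plain vertices form a forest of out-trees. We call its components simply {\em trees}, and their roots {\em tops}. An edge is {\em local} if both ends lie in one tree, and {\em crossing} otherwise. In a clean state, walking backwards from any vertex of a tight set leads to its only entering arc. So a tight set lies inside one tree, and
\begin{equation}\label{eq:cross}
\rho(X)\ge2\qquad\text{if the state is clean and $X$ contains both ends of a crossing edge.}
\end{equation}

To {\em dissolve} a blossom $B$, we choose one of its two arcs to {\em keep}. Let $u$ be the head of the other arc. Partition the inner edges for $u$. The leftover edge and the other arc become a spare pair, and so do the pairs of the partition. The spanning tree is directed away from the head of the kept arc, and the vertices of $B$ become plain. Dissolving several blossoms gives a state, provided that all nodes stay reachable without the arcs that are not kept. In particular, we can dissolve all blossoms by keeping the arcs of an arborescence.

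\subsection{Processing a spare pair}

In this subsection the state is clean, and $\{va,vb\}$ is a spare pair with center $v$ in which $va$ is crossing. If the pair contains a root edge, then $a=r$. There are three cases.

\begin{lemma}[{\tt Grow}]\label{lem:grow}
Suppose that $vb$ is local. Turn the cycle that it closes in its tree into a blossom, and turn $va$ into an arc from $a$ to $v$. The result is a clean state.
\end{lemma}
\begin{proof}
The new blossom is entered by $va$ and by the arc into the highest vertex of the cycle. Let $X$ contain the new blossom. If $a\notin X$, then $\rho(X)$ has increased. If $a\in X$, then $\rho(X)\ge2$ by~\eqref{eq:cross}. For other sets $\rho$ is unchanged.
\end{proof}

\begin{lemma}[{\tt Shrink}]\label{lem:shrink}
Suppose that $vb$ is crossing, $a\ne r$, and $X$ is a minimal set of nodes with $v,a,b\in X$ and $\rho(X)=2$. Turn $X$ into a blossom whose inner edges are $va$, $vb$, the set $F$ of arcs inside $X$, and the inner edges of the blossoms in $X$. The result is a clean state.
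\end{lemma}
\begin{proof}
Cleanliness follows from~\eqref{eq:cross}. We must show that the new blossom is critical.

We use the following fact. Let $F'$ be a set of edges on the nodes of $X$, and let $c'$ take values $1$ and $2$ on these nodes. Suppose that every nonempty $Y\subseteq X$ spans at most $c'(Y)-1$ edges of $F'$, with equality for $X$. Then $F'$ consists of a spanning tree on the nodes, and one further incident edge for each node with $c'=2$. Indeed, fix a node $s$. By Hakimi's theorem~\cite{Hakimi}, $F'$ has an orientation with indegree $c'(s)-1$ at $s$ and $c'(d)$ at every other node $d$. Every set avoiding $s$ is entered, so there is an arborescence rooted at $s$. It leaves $c'(d)-1$ edges entering each node $d$.

Fix $u\in X$. Suppose first that $u$ lies in a blossom $B_0\subseteq X$. Take $F'=F$, and let $c'=\capa$ except that $c'(B_0)=1$. The hypothesis of the fact holds by~\eqref{eq:rho} and cleanliness. Partition $B_0$ for $u$. Partition every other blossom for the end of its further edge, and pair this edge with the leftover edge. Together with the pair $\{va,vb\}$, this gives the required partition.

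Now suppose that $u$ is plain. Take $F'=F+va+vb$, and let $c'=\capa$ except that $c'(u)=2$. A proper subset of $X$ that spans one of $va,vb$ has $\rho\ge2$ by~\eqref{eq:cross}. One that spans both has $\rho\ge3$ by minimality. So the fact applies again. We treat the blossoms as before, and the further edge of $u$ is the leftover edge.
\end{proof}

To {\em insert} an edge $e$ at its end $u$, take a directed path from $r$ to the node of $u$. Reverse the path, delete its root edge, and make $e$ an arc with head $u$. All indegrees are preserved. By~\eqref{eq:rho}, $\rho(X)$ decreases by $1$ if $X$ contains both ends of $e$, and is unchanged otherwise.

\begin{lemma}[augmentation]\label{lem:aug}
Suppose that neither of the previous lemmas applies. Delete $va$ if $a=r$, and insert it otherwise. Then insert $vb$. For any choice of ends and paths, the result is a state with two fewer root edges. Every tight set that contains a blossom contains $v$.
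\end{lemma}
\begin{proof}
A set spanning one of the two edges had $\rho\ge2$, and a set spanning both had $\rho\ge3$. So $\rho\ge1$ holds after each insertion. Only sets containing $v$ can lose arcs.
\end{proof}

\section{Maintaining prices}\label{sec:prices}

Let $H$ be a loopless multigraph. Each node $d$ has an integer {\em capacity} $c(d)$ and an integer {\em weight} $w(d)\ge1$. We assume that $\deg(d)\le\Delta w(d)$, and that the total weight is at most $n$. Let $E_H(X)$ be the set of edges inside $X$, and define
$$h(X)=c(X)-|E_H(X)|.$$
This function is submodular. A {\em $\theta$-maximizer} is a set $X$, possibly empty, that maximizes $w(X)-\theta h(X)$. Given a parameter $1\le P\le n^{O(1)}$, we consider the following updates.
\begin{itemize}
\item[(U1)] Create a node of weight $1$ and capacity $0$; or increase a weight or a capacity by $1$; or add an edge and increase the capacity of one of its ends by $1$. The cost is $1$.
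\item[(U2)] Contract $X$ to a node of weight $w(X)$ and capacity $h(X)$, deleting $E_H(X)$. The cost is $|X|$.
\item[(U3)] Decrease a capacity by $1$. The cost is $P$.
\item[(U4)] Delete a set $Z$. For each edge leaving $Z$, one may decrease the capacity of its surviving end by $1$. The cost is $w(Z)+P\max\{h(Z),0\}$.
\end{itemize}

\begin{theorem}\label{th:prices}
Starting from the empty graph, $n^{O(1)}$ updates can be processed deterministically in time $n^{o(1)}$ times their total cost, while explicitly maintaining {\em prices} $\pi(d)>0$ with the following properties. Let $0<\theta\le P/8$.

{\rm (a)} Every $\theta$-maximizer contains all nodes with $\pi(d)\ge8\theta$, and no node with $\pi(d)\le\theta/8$.

{\rm (b)} Suppose that $H$ is oriented, and arcs from an outside vertex $r$ are added, so that each node $d$ has indegree $c(d)\le2$. Suppose also that $\theta\ge1$ and no price lies strictly between $\theta$ and $8\theta$. Let $S=\{d:\pi(d)\le\theta\}$. Then a directed path from $r$ to a given node of $S$, staying inside $S$, can be found in expected time $\theta n^{o(1)}$.
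\end{theorem}

We use the minimum-ratio cycle solver of Chen, Kyng, Liu, Meierhans and Probst Gutenberg.\footnote{It is their fully dynamic minimum-ratio cycle data structure~\cite[Theorem 3.5]{CKLMP}, combined with the flow maintenance of the same section. A value $f_e$ is reset by storing an offset. As in that paper, arithmetic is done on fixed-point numbers of polylogarithmic length.}

\begin{theorem}[{\cite[Section 3]{CKLMP}}]\label{th:solver}
There is a number $\kappa=n^{-o(1)}\le1$ and a deterministic data structure with the following properties. It is given parameters $q,\Gamma,\varepsilon>0$, and stores a directed graph with lengths $\ell_e>0$, gradients $g_e$ and values $f_e$. All these numbers, the inverses of lengths and parameters, and the number of operations are bounded by $n^{O(1)}$. One can insert or delete an edge, and read or reset its data. The operation {\tt ApplyCycle} does one of the following.
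\begin{itemize}
\item It certifies that $g^\top\delta\ge-q\sum_e\ell_e|\delta_e|$ for every circulation $\delta$.
\item It adds to $f$ a circulation $\delta$ with $g^\top\delta=-\Gamma$ and $\sum_e\ell_e|\delta_e|\le\Gamma/(\kappa q)$. It then reports some edges, after which $\ell_e|f_e-\tilde f_e|\le\varepsilon$ for all $e$. Here $\tilde f_e$ is the value of $e$ when it was last reported or reset.
\end{itemize}
The amortized time per operation is $n^{o(1)}(1+\Gamma/(q\varepsilon))$.
\end{theorem}

\subsection{Potential function}

Let $K=\lceil\log_2n\rceil+1$ and $\Lambda=40\Delta K$. We maintain positive variables $x_{e,d}$, $y_d$, $z_d$ satisfying
\begin{equation}\label{eq:balance}
x_{e,u}+x_{e,v}=1\quad\text{for each edge }e=uv,\qquad\quad \sum_{e\ni d}x_{e,d}+y_d-z_d=c(d)\quad\text{for each node }d.
\end{equation}
Thus $x$ is a fractional orientation, $y_d$ is unused capacity, and $z_d$ is borrowed capacity. These are flow conservation constraints in a network with an extra vertex $s$, where $x_{e,d}$ flows from $e$ to $d$, $y_d$ from $s$ to $d$, and $z_d$ from $d$ to $s$. The potential is
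$$\Phi=\sum_d\bigl(-\Lambda w(d)\ln y_d+\Lambda Pz_d-\ln z_d\bigr)-\sum_{e,d}\ln x_{e,d}.$$

\begin{lemma}\label{lem:stationary}
Within the time bound of Theorem~\ref{th:prices} we can maintain the variables and the prices so that, after each update, there exist numbers $p_d\in[\pi(d)/2,\,2\pi(d)]$ with
\begin{equation}\label{eq:stationary}
\frac{3w(d)}{4p_d}\le y_d\le\frac{5w(d)}{4p_d},\qquad z_d\le\frac2{\Lambda P}\ \text{ if }p_d\le\frac P4,\qquad (p_u-p_v)\,x_{e,u}\le\frac5{4\Lambda}\ \text{ for }e=uv.
\end{equation}
\end{lemma}
\begin{proof}
{\em Descent.} Each variable $f$ contributes $\lambda f-\omega\ln f$ to $\Phi$, with $\omega\ge1$. We give it length $\ell=\omega/\tilde f$ and gradient $g=\lambda-\omega/\tilde f$, and refresh these whenever it is reported. Set $q=1/8$, $\varepsilon=\kappa/100$ and $\Gamma=\kappa q\varepsilon$. After each update we call {\tt ApplyCycle} until it returns the certificate.

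A step has total length at most $\varepsilon$, so during the step every variable stays within $2\varepsilon\tilde f$ of $\tilde f$. Its partial derivative therefore differs from $g$ by at most $3\varepsilon\ell$. Hence the step changes $\Phi$ by at most $-\Gamma+3\varepsilon^2\le-\Gamma/2$.

To keep numbers polynomially bounded, fix a sufficiently small $\eta=n^{-O(1)}$. If $y_d$ or $z_d$ falls below $\eta$, we add $\eta$ to both. If $x_{e,u}$ falls below $\eta$, we move $\eta$ from $x_{e,v}$ to $x_{e,u}$ and add $\eta$ to $z_u$ and $y_v$. Each such correction preserves~\eqref{eq:balance} and decreases $\Phi$ by a constant. Since $y_d\le c(d)+z_d$ and $\Phi\le n^{O(1)}$, no variable exceeds $n^{O(1)}$.

{\em Updates.} A new node gets $y_d=z_d=1/P$. A unit of capacity is gained by increasing $y_d$, and lost by increasing $z_d$. For a new edge $e=uv$ that increases $c(v)$, we set $x_{e,u}=1/(2P)$ and add this amount to $z_u$ and $y_v$. A contraction adds up the variables $y$ and the variables $z$. We implement it by moving edges to the heaviest node, so each edge moves $O(\log n)$ times.

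Consider (U4), and an edge $e=uv$ with $u\in Z$, $v\notin Z$. If it decreases $c(v)$, we add $x_{e,u}$ to $z_v$; otherwise we add $x_{e,v}$ to $y_v$. By~\eqref{eq:balance}, these numbers $x_{e,u}$ sum to at most $h(Z)+z(Z)$. Since the variables of $Z$ disappear, the linear part of $\Phi$ grows by at most $\Lambda Ph(Z)$.

Thus every update increases $\Phi$ by $O(\Lambda\log n)$ times its cost. Also, $\Phi$ is at least $-O(\Lambda\log n)$ times the total weight. So the number of steps is $n^{o(1)}$ times the total cost.

{\em Inequalities.} The certificate says that the costs $q\ell\pm g$, for the two directions of each edge, have no negative cycle. Hence there are vertex potentials $\psi$ with $\psi(s)=0$ and $|g+\psi({\rm head})-\psi({\rm tail})|\le q\ell$. Put $p_d=\psi(d)/\Lambda$. Passing from $\tilde f$ to $f$, we obtain that the three numbers
$$p_dy_d/w(d),\qquad \Lambda(P-p_d)z_d,\qquad(\Lambda p_d-\psi(e))\,x_{e,d}$$
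lie in $[\frac34,\frac54]$. This implies~\eqref{eq:stationary}. We set $\pi(d)=w(d)/\tilde y_d$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:prices}}

\begin{proof}[Proof of part {\rm (a)}]
Let $X$ be a $\theta$-maximizer, and suppose that it contains a node with $p_d\le\theta/4$. For $t\in[\theta/4,\theta/2]$ define the nonempty set $A_t=\{d\in X:p_d\le t\}$. Let $\sigma(t)$ be the sum of $x_{e,u}$ over the edges $e=uv$ with $u\in X-A_t$ and $v\in A_t$. By~\eqref{eq:balance} and~\eqref{eq:stationary},
$$h(X)-h(X-A_t)\ \ge\ y(A_t)-z(A_t)-\sigma(t)\ \ge\ \frac{5w(A_t)}{4\theta}-\sigma(t).$$
The left-hand side is at most $w(A_t)/\theta$, since $X$ is a maximizer. So $\sigma(t)\ge w(A_t)/(4\theta)$.

Integrate this over an interval $[t_1,t_2]$ of length $\theta/(4K)$. By~\eqref{eq:stationary}, an edge contributes at most $5/(4\Lambda)$ to the integral of $\sigma$, and only edges incident to $A_{t_2}$ contribute. Therefore
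$$\frac{w(A_{t_1})}{16K}\le\frac{5\Delta\,w(A_{t_2})}{4\Lambda},\qquad\text{i.e.,}\qquad w(A_{t_2})\ge2w(A_{t_1}).$$
After $K$ intervals the weight exceeds $n$, a contradiction.

Now suppose that some node outside $X$ has $p_d\ge4\theta$. For $t\in[2\theta,4\theta]$ let $A_t=\{d\notin X:p_d\ge t\}$. Let $\sigma(t)$ be the sum of $x_{e,u}$ over the edges $e=uv$ with $u\in A_t$ and $v\notin X\cup A_t$. Then
$$\frac{w(A_t)}\theta\ \le\ h(X\cup A_t)-h(X)\ \le\ y(A_t)+\sigma(t)\ \le\ \frac{5w(A_t)}{8\theta}+\sigma(t).$$
Again $\sigma(t)\ge w(A_t)/(4\theta)$, and the same argument with decreasing $t$ gives a contradiction. The claim follows, since $\pi$ and $p$ differ by a factor of at most $2$.
\end{proof}

\begin{proof}[Proof of part {\rm (b)}]
Give an arc $e$ with tail $u$ the flow $x_{e,u}$, and give the arcs from $r$ flow $1$. By~\eqref{eq:balance}, the inflow at $d$ equals the outflow plus $y_d-z_d$. We have $p\le2\theta$ on $S$ and $p\ge4\theta$ outside $S$. So an arc entering $S$ from a node outside $S$ carries at most $5/(8\Lambda\theta)$, while $y_d\ge3w(d)/(8\theta)$ for $d\in S$.

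Let $F_d\le2$ be the inflow at $d\in S$ coming from $S+r$. By the above and the bound on $z_d$, it exceeds the outflow of $d$ by at least $\tau=1/(4\theta)$. Walk backwards, choosing an arc from $S+r$ with probability proportional to its flow. Let $\nu_t(d)$ be the probability that the walk from $d$ has not reached $r$ after $t$ steps. Then
$$\sum_{d\in S}F_d\,\nu_{t+1}(d)\le\sum_{u\in S}(F_u-\tau)\,\nu_t(u)\le\Bigl(1-\frac\tau2\Bigr)\sum_{u\in S}F_u\,\nu_t(u).$$
Hence $\nu_t(d)\le(2n/\tau)(1-\tau/2)^t$, and the expected number of steps is $O(\theta\log n)$. A step reads at most two variables. Erasing loops gives the path.
\end{proof}

\section{Algorithm for Problem~C}\label{sec:main}

We now describe one phase. It is given an integer $1\le L\le16n$ and a state without blossoms.

\subsection{Active nodes}

During the phase some vertices are {\em scanned}; $r$ always counts as scanned. A node is {\em active} if it contains a scanned vertex, and its weight is the number of such vertices. Every blossom will be active. Each arc is either {\em open} or {\em frozen}, and both ends of an open arc are scanned. A reversed arc keeps its status, and a new arc is frozen. Initially all arcs are frozen and no vertex of $V$ is scanned.

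We apply Theorem~\ref{th:prices} to the graph $H$ formed by the active nodes and the open arcs between them. The capacity $c(d)$ is the number of open arcs entering $d$, including those from $r$. Thus $h(X)$ is the number of open arcs entering $X$. The only exception is a {\em drain}, which temporarily lowers one capacity by $1$.

Starting from a vertex $u$, follow arcs backwards as long as the current vertex is plain and unscanned. We call this the {\em anchor walk} of $u$; all its arcs are frozen. It ends at an active node or at $r$, called the {\em anchor} of $u$. The parameters are
$$J=\lceil\sqrt{\log_2n}\,\rceil,\qquad\theta_j=2^{10}\cdot64^jL,\qquad\Theta=\theta_{J+1},\qquad P=2^{13}\Theta=Ln^{o(1)}.$$
An active node is {\em cheap} if its price is at most $64L$, and {\em very cheap} if its price is at most $L$. Let $S_j=\{d:\pi(d)>\theta_j/8\}$. By Theorem~\ref{th:prices}(a), every $\theta_j$-maximizer contains $S_{j+1}$ and is contained in $S_j$. We call the state {\em settled} if $S_{J+1}=\varnothing$. In this case
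\begin{equation}\label{eq:margin}
w(X)\le\Theta\,h(X)\qquad\text{for every set $X$ of active nodes.}
\end{equation}
In particular, every active node is then reachable from $r$ along open arcs.

\begin{lemma}\label{lem:uniform}
Suppose that the state is settled and there is no drain. Let $M$ be a set of active nodes with $h(M)=1$.

{\rm (a)} Every $\theta$-maximizer either contains $M$ or is disjoint from it.

{\rm (b)} If $M$ contains a very cheap node, then all nodes of $M$ are cheap.

{\rm (c)} The scanned vertices of a tree, if there are any, form a subtree that contains the top and has $h=1$.
\end{lemma}
\begin{proof}
If $X$ meets $M$, then $h(X\cap M)\ge1$ by~\eqref{eq:margin}, so $h(X\cup M)\le h(X)$ by submodularity. Since weights are positive, this gives (a). For (b), an $8L$-maximizer avoids the very cheap node, and hence avoids $M$. For (c), note that the arc entering a scanned plain vertex is open.
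\end{proof}

\subsection{Procedure {\tt Settle}}

Algorithm~\ref{alg:settle} discards expensive nodes. The index at line 2 exists because $w(S_1)\le n$ and $w(S_{J+1})\ge1$. Line 3 is a maximum weight closure problem of size $O(w(S_j))$, so it needs one maximum flow computation. Using~\cite{flow}, an iteration takes $w(Z)n^{o(1)}$ time, apart from dissolving blossoms and updating prices.

\begin{algorithm}[ht]
\DontPrintSemicolon
\While{$S_{J+1}\ne\varnothing$}{
pick $j\in\{1,\ldots,J\}$ with $w(S_j)\le n^{1/J}\,w(S_{j+1})$\;
compute a $\theta_j$-maximizer $Z\subseteq S_j$\;
form a digraph $D$ in which each arc with head in $Z$ goes from the anchor of its tail to the node of its head\;
for each source strong component of $D[Z]$, keep one arc of $D$ entering it, an open one if possible; if this arc is frozen, then {\em mark} its head\;
for each remaining node of $Z$, keep one entering arc of $D[Z]$, so that the kept arcs form no cycle\;
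dissolve the blossoms of $Z$, unscan all vertices of $Z$, and freeze all arcs incident to them\;
}
\caption{{\tt Settle}().}\label{alg:settle}
\end{algorithm}

For the analysis we define the {\em debt} as $\max_X\,(w(X)-\theta_0h(X))$. It is nonnegative.

\begin{lemma}\label{lem:settle}
Consider one iteration of {\tt Settle}.

{\rm (a)} It produces a state in which every active node is reachable from $r$ along open arcs.

{\rm (b)} Let $X$ be a tight set of the new state that contains a blossom. Then either $X$ avoids $Z$ and was tight before, or $X$ contains a vertex marked in this iteration.

{\rm (c)} The debt decreases by at least $w(Z)/2$.
\end{lemma}
\begin{proof}
Let $Y$ be a nonempty set of active nodes outside $Z$. Since $Z$ is a maximizer, $h(Y\cup Z)-h(Z)\ge w(Y)/\theta_j>0$. With or without a drain, this implies
\begin{equation}\label{eq:marginal}
|\{\text{open arcs entering $Y$ from outside $Y\cup Z$}\}|\ \ge\ 1+|\{\text{open arcs from $Y$ to $Z$}\}|.
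\end{equation}

(a) By~\eqref{eq:marginal}, all active nodes outside $Z$ are reachable along open arcs that avoid $Z$. The nodes of $Z$ are reachable from them, or from $r$, through kept arcs and anchor walks. Unscanned plain vertices are reachable from their anchors. So the dissolution is valid.

(b) Arcs with heads outside $Z$ are unchanged, so we may assume that $X$ meets $Z$. By (a), the only arc entering $X$ is open. Walk backwards from a vertex of $X\cap Z$. We follow arcs that are now frozen, until we have passed an arc $e$ chosen at line 5 and arrived at the anchor $d$ of its tail. This walk cannot leave $X$. If $e$ was frozen at line 5, then its marked head lies in $X$. Otherwise $e$ was an open arc from $d\subseteq X$ to $Z$. Applying~\eqref{eq:marginal} to the active nodes of $X$, we find two arcs entering $X$, a contradiction.

(c) Let $h'$ be the new function. For $Y$ disjoint from $Z$ we have $h(Y\cup Z)\le h'(Y)+h(Z)$. Hence
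$$w(Y)-\theta_0h'(Y)\le\bigl[w(Y\cup Z)-\theta_0h(Y\cup Z)\bigr]-\bigl[w(Z)-\theta_0h(Z)\bigr].$$
The first bracket is at most the old debt. The second is at least $w(Z)/2$, because $\theta_jh(Z)\le w(Z)$.
\end{proof}

If all active nodes are reachable along open arcs, then line 5 marks nothing. In that case {\tt Settle} preserves cleanliness, by part (b).

\subsection{Main loop}

The search is extended by the operation {\tt Scan}, which does one of the following:
\begin{itemize}
\item it scans an unscanned vertex of a cheap blossom; or
\item it opens a frozen arc whose tail is $r$ or a scanned vertex of a cheap node, and scans the head of this arc if necessary.
\end{itemize}
To find useful pairs, give weight $0$ to the open arcs between plain vertices, and weight $1$ to the edges of $G$ that belong to spare pairs. We maintain a minimum spanning forest of this graph on $V$, in polylogarithmic amortized time per change~\cite{HLT}. Let $\mathcal F$ be the set of its edges of weight $1$. An edge of a spare pair is a {\em candidate} if it is a root edge, or if it belongs to $\mathcal F$ and has an end in a very cheap node.

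Suppose that the state is settled and {\tt Scan} does not apply. By Lemma~\ref{lem:uniform}(b,c), the tree of a very cheap plain vertex is then fully scanned, and all its arcs are open. So it is a component of the edges of weight $0$. It follows that every candidate is crossing.

\begin{algorithm}[ht]
\DontPrintSemicolon
\While{{\tt Scan} applies or a candidate exists}{
\eIf{{\tt Scan} applies}{{\tt Scan}\;}{
take a spare pair $\{va,vb\}$ with a candidate $va$, preferring a root edge\;
\uIf{$vb$ is local}{{\tt Grow}; if $a=r$ or $a$ lies in a very cheap node, then open $va$ and scan $v$\;}
\uElseIf{Lemma~\ref{lem:shrink} applies}{{\tt Shrink}\;}
\Else{{\tt Augment}($va,vb$)\;}
}
{\tt Settle}()\;
}
dissolve all blossoms\;
\caption{{\tt Phase}($L$).}\label{alg:phase}
\end{algorithm}

We claim that each iteration of Algorithm~\ref{alg:phase} starts from a settled and clean state in which all blossoms are active. After line 7 the vertex $v$ is scanned, since either it was very cheap or we have scanned it. A blossom created by {\tt Shrink} contains a very cheap node. {\tt Scan}, {\tt Grow} and {\tt Shrink} keep all active nodes reachable along open arcs. So for these operations the claim follows from Lemmas~\ref{lem:grow}, \ref{lem:shrink} and~\ref{lem:settle}. The procedure {\tt Augment} is treated next.

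\subsection{Procedure {\tt Augment}}

\begin{algorithm}[ht]
\DontPrintSemicolon
{\bf if} $a=r$ {\bf then} delete $va$ {\bf else} insert $va$ at a very cheap end, along a path of open arcs\;
insert $vb$ at $v$, along the path constructed in Lemma~\ref{lem:path}\;
mark $v$ and call {\tt Settle}()\;
\ForEach{marked vertex $u$}{
\If{the anchor $d$ of $u$ is not $r$}{put a drain at $d$; {\tt Settle}(); remove the drain if $d$ is still active\;}
unmark $u$\;
}
\caption{{\tt Augment}($va,vb$).}\label{alg:augment}
\end{algorithm}

\begin{lemma}\label{lem:path}
The paths at lines 1 and 2 of Algorithm~\ref{alg:augment} can be found and reversed in expected time $\Theta n^{o(1)}$, apart from updating prices. They can be chosen so that the only effect on $H$ is at most four decreases and $O(1)$ increases of capacities.
\end{lemma}
\begin{proof}
Reversing a path changes capacities only at the ends of its maximal open subpaths. There is one decrease per subpath, at its last node. The first path is given by Theorem~\ref{th:prices}(b) with $\theta=\Theta$, and causes one decrease.

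Let $Z_0$ be the set of active nodes that are not reachable along open arcs after line 1. If $Z_0\ne\varnothing$, then before line 1 it had $h(Z_0)=1$ and contained a very cheap node. So $w(Z_0)\le\Theta$, and all nodes of $Z_0$ were cheap by Lemma~\ref{lem:uniform}(b). Since {\tt Scan} did not apply, the only frozen arc that can have its tail in $Z_0$ is $va$, and its head is scanned. Consequently, a vertex outside $Z_0$ has its anchor outside $Z_0$.

For $\theta\ge2\Theta$, the set $Z_0$ is now a $\theta$-maximizer. Indeed, sets with $h=0$ are contained in $Z_0$, while a set with $h\ge1$ has $w\le\Theta(h+1)\le\theta h$. Apply Theorem~\ref{th:prices}(a) with $\theta=2\Theta$ and with $\theta=P/8$. We get that prices outside $Z_0$ are below $16\Theta$, and prices in $Z_0$ exceed $128\Theta$. So we can recognize the nodes of $Z_0$. By Theorem~\ref{th:prices}(b), we can also find an open path avoiding $Z_0$ to any other active node.

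If $v\notin Z_0$, take an open path to the anchor of $v$, followed by the anchor walk. If $v\in Z_0$, search backwards from $v$ inside $Z_0$ until an arc entering $Z_0$ is found. Reach its tail as in the previous case, and continue to $v$. The only frozen arc that the path can use inside $Z_0$ is $va$, so it has at most three maximal open subpaths. The anchor walk is reversed by $O(1)$ dynamic tree operations (Lemma~\ref{lem:impl}).
\end{proof}

\begin{lemma}\label{lem:clean}
{\tt Augment} ends in a clean state in which all active nodes are reachable along open arcs. Apart from deletions in {\tt Settle}, it decreases capacities at most nine times.
\end{lemma}
\begin{proof}
After line 2, a set of active nodes with no open entering arc must contain one of the at most four nodes whose capacity was decreased. So the first iteration of {\tt Settle} marks at most four vertices. By Lemma~\ref{lem:settle}(a), later iterations mark none. Thus there are at most five drains.

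By Lemmas~\ref{lem:aug} and~\ref{lem:settle}(b), after line 3 every tight set containing a blossom contains a marked vertex. Suppose that such a set $X$ exists at the end. By Lemma~\ref{lem:settle}(b), it has been tight since line 3, and has avoided all sets discarded since then. So it contains a marked vertex $u$. When $u$ was processed, the only arc entering $X$ was open, and hence the anchor $d$ of $u$ was in $X$. The node $d$ was not discarded. Therefore, when {\tt Settle} returned at line 6, the active nodes of $X$ had $h\le0$. This contradicts~\eqref{eq:margin}.
\end{proof}

\subsection{Analysis}

\begin{lemma}\label{lem:gap}
When the loop of {\tt Phase}$(L)$ terminates, the number $k$ of root edges satisfies $k\le k^*+8n/L$.
\end{lemma}
\begin{proof}
Let $Z$ be an $(L/8)$-maximizer, so that $h(Z)\le8n/L$. Let $Y$ be the set of all other active nodes. They are very cheap by Theorem~\ref{th:prices}(a). Since {\tt Scan} does not apply, all arcs with tails in $Y+r$ are open. By Lemma~\ref{lem:uniform}(a,c), a tree that meets $Y$ lies entirely in $Y$. So $Y$ is the union of a family $\mathcal X$ of blossoms and trees.

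There are no candidates. Hence all $k$ root edges are arcs, and no edge of $\mathcal F$ has an end in $Y$. It follows that no spare edge is incident to a blossom of $\mathcal X$, and no spare edge leaves a tree of $\mathcal X$.

A blossom of $\mathcal X$ therefore spans only its inner edges; it spans no arc because the state is clean. So it has $\mu=2$. A tree of $\mathcal X$ spans its own arcs and a number of whole spare pairs, so it has $\mu=1$. In both cases $\mu(X)=\rho(X)$. All edges counted by $e(\mathcal X)$ are arcs, and so
\begin{align*}
\sum_{X\in\mathcal X}\mu(X)-e(\mathcal X)&=|\{\text{arcs from $r$ to $Y$}\}|-|\{\text{arcs leaving $Y$}\}|\\
&=k-|\{\text{arcs leaving $Y+r$}\}|.
\end{align*}
The arcs leaving $Y+r$ are open, so they enter $Z$. The claim now follows from Lemma~\ref{lem:lower}.
\end{proof}

To bound the time we need a suitable representation of states. The next lemma is proved in Appendix~\ref{app:impl}.

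\begin{lemma}\label{lem:impl}
The state can be stored so that the following amortized bounds hold.

{\rm (a)} In time $\widetilde O(1)$ we can find the blossom or tree containing a vertex, the arcs entering it, the anchor of a vertex, or an unscanned vertex of a blossom. In the same time we can reverse an arc or an anchor walk.

{\rm (b)} {\tt Grow} and {\tt Shrink}, including the test at line 8 of Algorithm~\ref{alg:phase}, take time $\widetilde O(1+t)$, where $t$ is the number of active nodes absorbed. If that test fails, it takes time $\widetilde O(\Theta)$.

{\rm (c)} The time for dissolving blossoms is covered by the bounds in {\rm (a)} and {\rm (b)}.
\end{lemma}

\begin{lemma}\label{lem:time}
For any $\alpha$, a phase that makes at most $\alpha$ augmentations takes expected time $(n+\alpha L)\,n^{o(1)}$.
\end{lemma}
\begin{proof}
First we show that only augmentations increase the debt. Write $\varphi(X)=w(X)-\theta_0h(X)$; this function is supermodular. Let $X$ contain a cheap node, and let $X_1$ be a $512L$-maximizer. Then $X_1$ avoids this node. Passing from $X_1$ to $X\cup X_1$ therefore adds a positive weight. So it increases $h$ by some integer $i\ge1$, and $w$ by at most $512Li$. Since $\theta_0=1024L$,
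$$\varphi(X)\le\varphi(X\cap X_1)+\varphi(X\cup X_1)-\varphi(X_1)\le\text{debt}-512L.$$
A {\tt Scan} adds at most $1$ to the weight of any set. A set whose weight grows either contains a cheap node, or gains an open entering arc. So the debt does not increase. The same holds for the opening at line 7, which we may regard as preceding the contraction. A contraction only restricts the family of sets over which the maximum is taken.

By Lemma~\ref{lem:clean}, an augmentation increases the debt by at most $9\theta_0$. By Lemma~\ref{lem:settle}(c), the total weight of discarded sets is at most $18\theta_0\alpha$. So the number of times that a vertex gets scanned is $s=O(n+\alpha L)$.

An opened edge cannot be opened again until one of its ends has been unscanned. So there are $O(s)$ calls to {\tt Scan}. Each {\tt Grow} or {\tt Shrink} creates an inner edge incident to a scanned vertex, namely $vb$ or $va$ respectively. This edge stays inner until that vertex is unscanned. So there are $O(s)$ such steps as well. They absorb $O(s)$ active nodes in total, and there are $O(s+\alpha)$ changes to the graph that defines $\mathcal F$.

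Consider the updates in Theorem~\ref{th:prices}. Those of types (U1) and (U2) cost $O(s+\alpha)$ in total, and those of type (U3) cost at most $9\alpha P$. Discarding $Z$ costs at most $w(Z)(1+P/\theta_1)=w(Z)n^{o(1)}$.

Each node keeps lists of its frozen outgoing arcs and its edges in $\mathcal F$, restricted to scanned vertices. Nodes are bucketed by price. This gives the next operation of the main loop, and the sets $S_j$ with their weights. The remaining work is bounded by Lemmas~\ref{lem:path} and~\ref{lem:impl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Start from the initial state, and run {\tt Phase}$(L)$ for $L=1,2,4,\ldots$, ending with the first $L>8n$. By Lemma~\ref{lem:gap}, the final solution is optimal. Initially there are $O(n)$ root edges, and before each later phase there are at most $k^*+16n/L$. So every phase makes $O(n/L)$ augmentations. By Lemma~\ref{lem:time}, each of the $O(\log n)$ phases takes expected time $n^{1+o(1)}$.
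\end{proof}

\section{Algorithms for Problems~A and~B}\label{sec:AB}

We now return to arbitrary connected graphs.

\begin{lemma}\label{lem:pairs}
$\gamma_M(G)=(\beta+1-k^*)/2$. An optimal solution of Problem~C yields, in linear time, a largest set of pairs in Theorem~\ref{th:xuong}.
\end{lemma}
\begin{proof}
Take $\gamma_M(G)$ pairs and a spanning tree that avoids them. Direct the tree away from one root edge, and the pairs towards their centers. Orient each of the other $\beta-2\gamma_M(G)$ edges arbitrarily, and add a root edge at its head. This shows that $k^*\le\beta+1-2\gamma_M(G)$.

Conversely, take a solution with $k$ root edges, and an arborescence in it that uses $i$ of them. The other edges entering each vertex can be paired up, which gives $(m+k-n)/2$ pairs. At most $k-i$ of these contain a root edge. Without $r$, the arborescence has $i$ components. Joining them by $i-1$ edges of $G$ spoils at most $i-1$ further pairs. At least $(\beta+1-k)/2$ pairs remain.
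\end{proof}

\begin{lemma}\label{lem:degree}
Problem~C reduces in linear time to the case of loopless graphs of maximum degree $5$ with $O(m)$ vertices. The value $k^*$ is preserved.
\end{lemma}
\begin{proof}
Replace each vertex $u$ by a path with an odd number $t\ge\deg(u)$ of vertices, $t\le\deg(u)+1$, and double every edge of this path. Attach the ends of the original edges to distinct vertices of the path.

Given a solution for the new graph, contract the paths and drop their edges. The indegree of $u$ is a sum of $t$ odd numbers minus $2(t-1)$, so it is odd. Reachability is preserved.

Conversely, take a solution for $G$ and an arborescence in it. In the path of $u$, direct one copy of each edge away from the vertex where the arborescence enters. Orient the other copies so that all vertices of the path but one have odd indegree. The total indegree and $t$ are both odd, so the last vertex has odd indegree too.
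\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
By Theorem~\ref{th:C} and the two lemmas, we obtain $\gamma_M(G)$ pairs and a spanning tree that avoids them. We then apply the construction of Xuong~\cite{Xuong}. Any rotation system of the tree has one face. To add a pair $\{va,vb\}$, first add $va$ arbitrarily. This splits the face into two faces, each with a corner at $v$. Pick any corner at $b$, and join it to a corner at $v$ in the other face. We are back to one face, and the genus has increased by $1$.

The remaining edges are added arbitrarily, which cannot decrease the genus. If face boundaries are stored in balanced search trees, then each edge needs $O(1)$ splits and joins. So the construction takes $O(m\log m)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
We treat each component separately, and recall why the optimum equals $\beta-\gamma_M(G)$ (cf.~\cite{Speck,UKG}). Take the pairs and the spanning tree from the previous proof. Choose the centers of the pairs, and one end of each of the other $\beta-2\gamma_M(G)$ non-tree edges. These at most $\beta-\gamma_M(G)$ vertices cover all non-tree edges, so they meet every cycle.

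Conversely, delete the vertices of a feedback vertex set $U$ one by one. A deletion lowers the cycle rank by at most $2$. It does so by exactly $2$ only if the vertex has three edges whose other ends remain connected. For each such vertex, choose two of these edges as a pair. Removing the pairs from $G$ in the same order never disconnects it. So there are at most $\gamma_M(G)$ of them, and $\beta\le|U|+\gamma_M(G)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:impl}}\label{app:impl}

We store the trees in a link-cut forest~\cite{ST}, rooted at their tops, with scanned vertices flagged. Each top stores its entering arc. The queries about trees and anchors in part (a) are then standard, and an anchor walk is reversed by a cut, a change of root, and a link.

\paragraph{Chains}
{\tt Grow} and {\tt Shrink} absorb from a tree the smallest subtree that contains some given {\em terminals}. For {\tt Grow} the terminals are $v$ and $b$; for {\tt Shrink} they are specified below. We make the following vertices of this subtree {\em explicit}: its terminals, its highest vertex, its branching vertices and its scanned vertices. The branching vertices are found by flagging the root paths of the terminals one at a time. The scanned vertices are found by a traversal from the highest vertex, using Lemma~\ref{lem:uniform}(c). The rest of the subtree splits into directed paths, called {\em chains}.

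We cut all forest edges at the explicit vertices. A chain stays in the link-cut forest together with the trees hanging from it, and its ends are stored at the root of this component. Suppose that a later operation accesses a vertex in such a component. One nearest common ancestor query gives the closest vertex of the chain. We make that vertex explicit, which splits the chain in two. The accessed vertex is now explicit, or lies in a component that is exactly its tree. This takes $O(\log n)$ time, because degrees are bounded.

Each {\tt Grow} or {\tt Shrink} creates a {\em record}. It lists the absorbed blossoms, explicit vertices and chains, and the new inner edges between them. A union-find structure on the records gives the current blossom of an explicit vertex. Each blossom also keeps a list of its chains and unscanned explicit vertices. This completes part (a).

\paragraph{The test for {\tt Shrink}}
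Let us call blossoms and trees {\em parts}. If a set of nodes meets a tree, then adding the whole tree does not increase $\rho$. So it suffices to look for a union of parts $X$ with $v,a,b\in X$ and $\rho(X)=2$. By~\eqref{eq:cross} and submodularity, such sets are closed under intersection.

Let $X$ be the minimal one, and suppose that it has $t$ blossoms. Each of its trees contains one of $v,a,b$, or the tail of an arc into one of these blossoms; otherwise the tree could be dropped. So $X$ has at most $3t+3$ parts. Moreover, $t\le2\Theta$ by~\eqref{eq:margin}.

We use the local cut algorithm of Chechik et al.~\cite{CHILP}. It is deterministic, and for graphs of bounded indegree it does the following. Given a vertex and a number $N$, it spends $O(N)$ steps following arcs backwards. It then either returns a set of $O(N)$ vertices that contains the given one and is entered by at most two arcs, or concludes that no such set has at most $N$ vertices.

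We run it on the graph of parts. The start vertex is a new vertex that receives three arcs from each of the parts of $v,a,b$. To exclude $r$, we prepend to it a sufficiently long implicit path of triple arcs. We double $N$ until a set is found or $N$ exceeds $6\Theta+4$. If a set is found, then two augmenting path searches inside it yield $X$. The time is $\widetilde O(t+1)$ in that case, and $\widetilde O(\Theta)$ otherwise.

It remains to pass from parts to nodes. The terminals of a tree of $X$ are those of $v,a,b$ that it contains, and the ends of the arcs joining it to other parts of $X$. Replacing each tree by the smallest subtree containing its terminals keeps $\rho=2$. Any smaller set of nodes with $\rho=2$ that contains $v,a,b$ would still meet every part of $X$. It would then have to omit a terminal or disconnect a subtree, and by~\eqref{eq:rho} either increases $\rho$. So we have found a minimal set as required in Lemma~\ref{lem:shrink}. This proves part (b).

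\paragraph{Dissolving}
We process the records of a blossom from the outermost one inwards, following the proof of Lemma~\ref{lem:shrink}. The vertex $u$ is always explicit. The nested records that contain it are found by one walk up from its own record.

A chain is treated as a single edge. If it is chosen as a non-tree edge for one of its ends, then only the actual edge at that end is left out of the tree. The orientation needed in the proof differs from the stored one by $O(1)$ in total indegree, so $O(1)$ path reversals suffice to find it. Thus a record is processed in time linear in its size.

Finally, we restore the link-cut forest with $O(1)$ operations per explicit vertex and chain. Each of these objects is dissolved once, so the work can be charged to the operation that created it. This proves part (c). \qed

\begin{thebibliography}{CKLMP24}\small

\bibitem[AK24]{AK} P.~Arkhipov and V.~Kolmogorov. Faster algorithms for packing forests in graphs and related problems. arXiv preprint, 2024.

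\bibitem[BCK+23]{flow} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. In {\em FOCS}, 2023.

\bibitem[CHI+17]{CHILP} S.~Chechik, T.~D.~Hansen, G.~F.~Italiano, V.~Loitzenbauer, and N.~Parotsidis. Faster algorithms for computing maximal 2-connected subgraphs in sparse directed graphs. In {\em SODA}, 2017.

\bibitem[CKL+24]{CKLMP} L.~Chen, R.~Kyng, Y.~P.~Liu, S.~Meierhans, and M.~Probst Gutenberg. Almost-linear time algorithms for incremental graphs: cycle detection, SCCs, $s$-$t$ shortest path, and minimum-cost flow. In {\em STOC}, 2024. arXiv:2311.18295.

\bibitem[Edm65]{Edmonds} J.~Edmonds. Paths, trees, and flowers. {\em Canadian Journal of Mathematics}, 17, 1965.

\bibitem[FGM88]{FGM} M.~L.~Furst, J.~L.~Gross, and L.~A.~McGeoch. Finding a maximum-genus graph imbedding. {\em Journal of the ACM}, 35(3), 1988.

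\bibitem[FJS01]{FJS} A.~Frank, T.~Jord\'an, and Z.~Szigeti. An orientation theorem with parity conditions. {\em Discrete Applied Mathematics}, 115, 2001.

\bibitem[GKK13]{GKK} A.~Goel, M.~Kapralov, and S.~Khanna. Perfect matchings in $O(n\log n)$ time in regular bipartite graphs. {\em SIAM Journal on Computing}, 42(3), 2013.

\bibitem[Glu81]{Glukhov} A.~D.~Glukhov. A contribution to the theory of maximum genus of a graph (in Russian). In {\em Structure and Topological Properties of Graphs}, Kiev, 1981.

\bibitem[GS85]{GS} H.~N.~Gabow and M.~Stallmann. Efficient algorithms for graphic matroid intersection and parity. In {\em ICALP}, 1985.

\bibitem[Hak65]{Hakimi} S.~L.~Hakimi. On the degrees of the vertices of a directed graph. {\em Journal of the Franklin Institute}, 279(4), 1965.

\bibitem[HI26]{HI} K.~Hamada and S.~Iwata. A shortest augmenting path algorithm for linear matroid parity. arXiv:2610.03030, 2026.

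\bibitem[HLT01]{HLT} J.~Holm, K.~de Lichtenberg, and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. {\em Journal of the ACM}, 48(4), 2001.

\bibitem[KOK73]{KOK} N.~P.~Khomenko, N.~A.~Ostroverkhy, and V.~A.~Kuzmenko. The maximum genus of a graph (in Ukrainian). In {\em $\varphi$-Transformations of Graphs}, Kiev, 1973.

\bibitem[K\v S12]{KS} M.~Kotrb\v c\'\i k and M.~\v Skoviera. Matchings, cycle bases, and the maximum genus of a graph. {\em Electronic Journal of Combinatorics}, 19(3), 2012.

\bibitem[LLZ26]{LLZ} G.~Z.~Li, J.~Li, and J.~Zhang. Maximum cardinality matching in $n^{2+o(1)}$ time. arXiv:2610.40591, 2026.

\bibitem[MPS07]{MPS} M.~Makai, G.~Pap, and J.~Szab\'o. Matching problems in polymatroids without double circuits. In {\em IPCO}, 2007.

\bibitem[Neb81]{Nebesky} L.~Nebesk\'y. A new characterization of the maximum genus of a graph. {\em Czechoslovak Mathematical Journal}, 31, 1981.

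\bibitem[NSW71]{NSW} E.~A.~Nordhaus, B.~M.~Stewart, and A.~T.~White. On the maximum genus of a graph. {\em Journal of Combinatorial Theory, Series B}, 11, 1971.

\bibitem[Ope26]{OAI} OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem[RZL08]{RZL} H.~Ren, H.~Zhao, and H.~Li. Fundamental cycles and graph embeddings. arXiv:0807.1652, 2008.

\bibitem[Spe88]{Speck} E.~Speckenmeyer. On feedback vertex sets and nonseparating independent sets in cubic graphs. {\em Journal of Graph Theory}, 12(3), 1988.

\bibitem[ST83]{ST} D.~D.~Sleator and R.~E.~Tarjan. A data structure for dynamic trees. {\em Journal of Computer and System Sciences}, 26(3), 1983.

\bibitem[Ter26]{Terao} T.~Terao. Faster graphic matroid parity: breaking the $nm$ time complexity barrier. arXiv:2611.02287, 2026.

\bibitem[UKG88]{UKG} S.~Ueno, Y.~Kajitani, and S.~Gotoh. On the nonseparating independent set problem and feedback set problem for graphs with no vertex degree exceeding three. {\em Discrete Mathematics}, 72, 1988.

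\bibitem[Xuo79]{Xuong} N.~H.~Xuong. How to determine the maximum genus of a graph. {\em Journal of Combinatorial Theory, Series B}, 26, 1979.

\end{thebibliography}

\end{document}
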